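\documentclass[12pt,final]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cleav}{\mathrm{Cleav}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\Meas}{\mathrm{Meas}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\Disk}{\mathrm{Disk}}
\newcommand{\Timber}{\mathrm{Timber}}
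\newcommand{\Tree}{\mathrm{Tree}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\id}{\mathrm{id}}

\title{The Cleavage Operad and Power Diagrams:\\ a Counterexample and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Voronov's cacti operad \cite{Vor} governs the Chas--Sullivan operations \cite{CS} on the homology of a free loop space $M^{S^1}$, and Kaufmann \cite{Kau} showed that its spineless version is an $E_2$-operad. To treat the mapping spaces $M^{S^n}$, Bargheer \cite{Bar} introduced the cleavage operad $\Cleav_{S^n}$. Its colours are pieces of the unit sphere $S^n\subset\RR^{n+1}$, called timber, and an operation divides such a piece by a succession of hyperplanes. His main theorem, \cite[Theorem B]{Bar}, makes two assertions: that $\Cleav_{S^n}$ is a coloured $E_{n+1}$-operad, and that $\Cleav_{S^n}\rtimes\SO(n+1)$ has the homology of the framed little $(n+1)$-disks operad.

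Our aim is a simple proof of this theorem. This is not possible in the stated generality, because \emph{both assertions are false for every $n\geq2$}. We give a counterexample. We then give a short proof of a corrected theorem for all $n\geq 1$, whose case $n=1$ contains the original statement for $n=1$.

The failure occurs in arity three. The partition of $S^2$ into three lunes of angle $2\pi/3$ cannot be made by successive hyperplanes, and without such partitions the space of ternary cleavages has an essential loop. The three lunes are, however, the regions in which one of three linear functions is the largest. A hyperplane cut compares two affine functions, and we repair the operad by allowing a cut to compare any number of them. Such a cut is known as a power diagram, so we call the result the \emph{power cleavage operad} $\Pow_{S^n}$. On the circle no new operations appear.

\subsection*{Summary of Results}

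\begin{theorema}
Let $n\geq2$. There is a loop in $\Cleav_{S^n}(S^n;3)$ whose class in $H_1(\Cleav_{S^n}(-;3);\ZZ)$ has infinite order. The operad $\Cleav_{S^n}$ is not a coloured $E_{n+1}$-operad, and the homology of $\Cleav_{S^n}\rtimes\SO(n+1)$ is not that of the framed little $(n+1)$-disks operad.
\end{theorema}

\begin{theoremb}
For every $n\geq1$, the operad $\Pow_{S^n}$ is a coloured $E_{n+1}$-operad. The operad $\Pow_{S^n}\rtimes\SO(n+1)$ is weakly equivalent to the framed little $(n+1)$-disks operad, and their homology operads are isomorphic. Moreover, $\Pow_{S^1}=\Cleav_{S^1}$.
\end{theoremb}

A weak equivalence between $\Cleav_{S^n}\rtimes\SO(n+1)$ and the framed little disks is conjectured at the end of \cite{Bar}. That conjecture is therefore true for $n=1$ and false for $n\geq2$.

The argument in \cite{Bar} builds cells indexed by Berger's complete graph operad \cite{Ber}, contracts them by moving one hyperplane at a time, and compares a colimit with a homotopy colimit. We use no cells and no recognition principle. We send a partition to the centroids of its pieces, and we send a configuration of points to its power diagram with pieces of equal volume. A convexity estimate shows that these maps are homotopy inverse. The operad structures are then compared by regarding both timber and little disks as probability measures. This comparison commutes with rotations, so it also gives the framed statement.

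Several ingredients come from elsewhere. Power diagrams with prescribed volumes, and the variational proof of their existence that we recall in \ref{masses}, go back to Aurenhammer, Hoffmann and Aronov \cite{AHA}. Karasev, Hubard and Aronov \cite{KHA} and Blagojevi\'c and Ziegler \cite{BZ} used them to map configuration spaces to spaces of convex partitions. The closest precedent for $\Pow_{S^n}$ is the work of Blagojevi\'c and Sadovek \cite{BS}, who iterate these partitions and prove their continuity in the convex body. Le\'on and Ziegler \cite{LZ} topologise convex partitions by symmetric differences and parametrise them by separating hyperplanes, as we do in \ref{quotient}. The use of partitions of unity in \ref{contractible} and \ref{onecut} is modelled on Dugundji's extension theorem \cite{Dug}. For $n=1$, Theorem B is a close relative of the comparisons of cacti with little disks in \cite{Kau} and \cite{Hep}. We use neither these comparisons nor any result of \cite{Bar}.

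For $n\geq2$ the operad $\Pow_{S^n}$ also has more colours than $\Cleav_{S^n}$, since we drop a condition on complements that \cite{Bar} imposes for the sake of umkehr maps. We make no claim about an action of $\Pow_{S^n}$ on the homology of $M^{S^n}$. Our reading of the topology on the colours is explained in \ref{reading}.

\section{Operadic Conventions}

We follow \cite[Section 2]{Bar}. A \emph{coloured topological operad} $\cO$ has a space of colours $\Ob(\cO)$ and spaces of operations $\cO(-;k)$, $k\geq1$. Continuous maps $\ev_{\inc},\ev_1,\dots,\ev_k\colon\cO(-;k)\to\Ob(\cO)$ record one incoming and $k$ outgoing colours, and $\cO(U;k)$ denotes the fibre of $\ev_{\inc}$ over $U$. There are continuous units, symmetric group actions and compositions
\[
\circ_i\colon\cO(-;k)\times_{\Ob(\cO)}\cO(-;m)\to\cO(-;k+m-1),
\]
subject to the usual axioms. The fibre product consists of the pairs $(\omega,\omega')$ with $\ev_i\,\omega=\ev_{\inc}\,\omega'$.

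Let $\Disk_{n+1}$ be the little disks operad in positive arities, and let $\Conf_k$ be the space of $k$-tuples of distinct points of $\RR^{n+1}$. We use the classical fact that taking centres is a homotopy equivalence $\Disk_{n+1}(k)\to\Conf_k$.

\begin{definition}
A morphism of coloured topological operads is a \emph{weak equivalence} if it is a weak homotopy equivalence on colours and in each arity. Operads joined by a zig-zag of such morphisms are \emph{weakly equivalent}.

For an operad $\cE$ with one colour and a space $X$, the operad $\cE\times X$ has colours $X$ and operations $\cE(k)\times X$, with every evaluation map the projection. We call $\cO$ a \emph{coloured $E_{n+1}$-operad} if it is weakly equivalent to $\cE\times\Ob(\cO)$ for some $\cE$ weakly equivalent to $\Disk_{n+1}$.
\end{definition}

\begin{definition}\label{flexibledef}
Call $\cO$ \emph{flexible} if all the inclusions
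\[
\iota\colon\cO(-;k)\times_{\Ob(\cO)}\cO(-;m)\to\cO(-;k)\times\cO(-;m)
\]
are weak homotopy equivalences. In that case the cross product followed by $(\circ_i)_*\iota_*^{-1}$ defines compositions on $H_*(\cO)$, for any commutative coefficient ring. Morphisms of flexible operads respect them. This is how the homology operad is formed in \cite[2.5]{Bar}.
\end{definition}

\section{Cleavages and Power Cleavages}

\subsection{Definition of the Two Operads}

Fix $n\geq1$, and write $|V|$ for the volume of $V\subseteq S^n$, normalised by $|S^n|=1$. Every hyperplane meets $S^n$ in a null set. We identify sets that differ by a null set. The measurable subsets of $S^n$ then form a metric space $\cL$, with $d(V,V')=|V\mathbin{\triangle}V'|$.

\begin{definition}
A \emph{cap} is a set $C(v,a)=\{p\in S^n\mid\langle v,p\rangle>a\}$, where $(v,a)$ lies in the compact space $K=S^n\times[-1,1]$. A piece of \emph{timber} is a finite intersection of caps that has positive volume. The set of these is denoted $\Timber$.
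\end{definition}

\begin{observation}
This agrees with \cite[3.4]{Bar}, where timber is an open set obtained from $S^n$ by successive hyperplane cuts, each leaving points on both sides. (Such a hyperplane is automatically transverse to the sphere.) Indeed, given a list of caps, we intersect them in order and omit those that remove only a null set. Conversely, the complement of such an open set is a finite union of closed caps with non-empty interior. The set is therefore the interior of its closure, and so is determined by its class in $\cL$.

Topological properties of a piece of timber will always refer to this open representative. Call $U\in\Timber$ \emph{good} if $S^n\setminus U$ is a finite disjoint union of contractible spaces.
\end{observation}

\begin{definition}
For $U\in\Timber$ and a tuple $f=(f_1,\dots,f_r)$ of affine functions on $\RR^{n+1}$, put
\[
U_i(f)=\{p\in U\mid f_i(p)>f_j(p)\text{ for all }j\neq i\}.
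\]
We say that $f$ \emph{cuts} $U$ if every $U_i(f)$ has positive volume. In that case $f_i-f_j$ takes both signs for $i\neq j$. Hence the gradients of the $f_i$ are distinct, and the $U_i(f)$ partition $U$ into timber.

The operad $\Pow_{S^n}$ has $\Timber$ as its colours. Its operations are the labelled partitions $\pi=(U;U_1,\dots,U_k)$ that can be reached from $U$ in finitely many steps, each of which cuts one of the pieces present. The composition $\circ_i$ substitutes a partition of $U_i$ for $U_i$.

The cleavage operad $\Cleav_{S^n}$ of \cite[3.6]{Bar} is the suboperad whose colours are the good timber, and whose operations are the partitions with $U,U_1,\dots,U_k$ good that can be reached using only cuts with $r=2$.
\end{definition}

In \cite{Bar} a cleavage is a binary tree decorated by hyperplanes, and two trees are identified when they produce the same labelled timber. We have recorded that timber instead of the tree.

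\begin{observation}\label{separated}
Any two pieces $U_i,U_j$ of an operation are \emph{separated}: some affine function is positive on $U_i$ and negative on $U_j$. It is the difference of two functions from the cut at which the pieces part. In particular, $U_i$ is the intersection of $U$ with $k-1$ caps.
\end{observation}

\begin{proposition}\label{circle}
$\Pow_{S^1}=\Cleav_{S^1}$.
\end{proposition}
\begin{proof}
The complement of timber in $S^1$ is a finite disjoint union of closed arcs, so all timber is good. We show by induction on $k$ that every partition of $U$ into $k$ pairwise separated pieces of timber is a cleavage. Let $k\geq2$.

Identify $S^1$ with $[0,2\pi]$, and let $J_i$ be the smallest closed interval containing $U_i$ up to a null set. A line separating $U_i$ from $U_j$ divides the circle into two arcs, one of which is a subinterval of $[0,2\pi]$. Hence $J_i\cap U_j$ or $J_j\cap U_i$ is null.

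Choose $i$ with $J_i$ shortest, and suppose that $J_i\cap U_j$ is not null for some $j\neq i$. Then $J_j$ overlaps $J_i$, while $J_j\cap U_i$ is null. Since $U_i$ has volume arbitrarily close to both ends of $J_i$, the interval $J_j$ lies in the interior of $J_i$. This contradicts the choice of $i$.

Thus $U_i=U\cap J_i$. As $J_i$ is a cap, we can cut off $U_i$ by a line and apply the induction hypothesis to the rest.
\end{proof}

\subsection{Topology on Colours and Operations}

\begin{construction}\label{topology}
Let $\cT_q\subseteq\cL$ be the compact set of intersections of $q$ caps. It is a quotient of $K^q$, and $\cT_q\subseteq\cT_{q+1}$. Give $\cT=\bigcup_q\cT_q$ the colimit topology, and let $\Timber=\cT\setminus\{\emptyset\}$ be the open subspace. This is the finest topology in which timber depends continuously on a list of hyperplanes defining it. It is at least as fine as the topology of $d$, and every compact subset lies in some $\cT_q$.

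Products with compact Hausdorff spaces preserve colimits. So intersection with a cap, $\cT\times K\to\cT$, and rotation, $\SO(n+1)\times\cT\to\cT$, are continuous.

We topologise $\Pow_{S^n}(-;k)$ and $\Cleav_{S^n}(-;k)$ as subspaces of $\Timber\times\cL^k$.
\end{construction}

\begin{lemma}\label{quotient}
\textup{(a)} The topology on $\Cleav_{S^n}(-;k)$ is the quotient topology from decorated trees that is used in \cite[3.5, 3.6]{Bar}.

\textup{(b)} The maps $\ev_i\colon\Pow_{S^n}(-;k)\to\Timber$ are continuous. Hence $\Pow_{S^n}$ and $\Cleav_{S^n}$ are coloured topological operads.
\end{lemma}
\begin{proof}
Let $L$ be compact and let $\theta\colon\Timber\times L\to\Timber\times\cL^k$ be a continuous map over $\Timber$. Then $\theta$ is closed, since it is the inclusion of a closed graph in $\Timber\times L\times\cL^k$ followed by the projection along $L$. So $\theta^{-1}(Y)\to Y$ is a quotient map for every subspace $Y$ of its image.

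For (a), take $L=\Tree(k)\times K^{k-1}$, where $\Tree(k)$ is the finite set of labelled planar binary trees, and let $\theta$ list the pieces at the leaves. Then $\theta^{-1}(\Cleav_{S^n}(-;k))$ is exactly the space of cleaving trees with good incoming and outgoing colours.

For (b), take $L=(K^{k-1})^k$, and let $\theta$ intersect $U$ with each of the $k$ lists of caps. Its image contains $\Pow_{S^n}(-;k)$ by \ref{separated}, and $\ev_i\circ\theta$ is continuous by \ref{topology}. The other structure maps only rearrange, repeat or forget coordinates.
\end{proof}

\begin{proposition}\label{contractible}
$\Timber$ is weakly contractible.
\end{proposition}
\begin{proof}
Let $z\mapsto U_z$ be a map $S^r\to\Timber$, $r\geq0$. Choose $q$ and $\delta>0$ with $U_z\in\cT_q$ and $|U_z|\geq\delta$ for all $z$. Cover the $(r+1)$-manifold $S^r\times(0,1]$ by the open sets
\[
\{(z,t)\mid d(U_z,V)<t\delta/(r+2)\},\qquad V\in\cT_q .
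\]
Take a locally finite open refinement in which no point lies in more than $r+2$ members, and let $V_b$ be a choice of $V$ for the member with index $b$. Dividing a subordinate partition of unity by its pointwise maximum gives functions $\lambda_b$ with $\max_b\lambda_b=1$.

Write $V_b$ as an intersection of $q$ caps $C(v,a)$. For $s\in[0,1]$, let $V_b(s)$ be the result of replacing each $a$ by $sa+s-1$. As $s$ decreases, $V_b(s)$ grows from $V_b(1)=V_b$ to $V_b(0)=S^n$. Put
\[
h(z,t)=\bigcap_bV_b(\lambda_b(z,t))\in\cT_{(r+2)q}.
\]
This set contains the intersection of those $V_b$ with $\lambda_b(z,t)>0$, and it is contained in one of them. Hence $d(h(z,t),U_z)<t\delta$. So $h(z,t)$ is timber, and $h$ extends continuously by $h(z,0)=U_z$. Finally, the sets $\bigcap_bV_b(s\lambda_b(z,1))$, with $s$ running from $1$ to $0$, give a homotopy from $h(-,1)$ to the constant map at $S^n$.
\end{proof}

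\begin{remark}\label{reading}
In \cite[3.14, 3.15]{Bar} the hyperplanes that parametrise timber are listed as the facets of a polyhedron. We allow redundant entries in the list, so that timber varies continuously when a facet disappears. Theorem A does not depend on this reading. Its proof, like those of \ref{quotient}(a) and \ref{centroid}, applies to every topology on $\Timber$ at least as fine as that of $d$, including the one defined by facets alone. Beyond this, Theorem B uses only the continuity of the $\ev_i$ and of rotations, and the weak contractibility of $\Timber$. These are all asserted in \cite{Bar}, and we have proved them for the topology of \ref{topology}.
\end{remark}

\section{Ternary Cleavages of Higher Spheres}

In this section $n\geq2$. For $\pi=(U;U_1,U_2,U_3)\in\Cleav_{S^n}(-;3)$ put
\[
\phi_i(\pi)=\min_{(v,a)\in K}d\bigl(U_i,\,U\cap C(v,a)\bigr),\qquad i=1,2,3.
\]
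These functions are Lipschitz in $U$ and $U_i$, hence continuous. We have $\phi_i(\pi)=0$ exactly when a single hyperplane cuts $U_i$ off from $U$.

\begin{lemma}\label{notall}
At least one of $\phi_1(\pi),\phi_2(\pi),\phi_3(\pi)$ is zero, and at least one is non-zero.
\end{lemma}
\begin{proof}
The first cut of a ternary cleavage has a single piece on one side, which gives the first claim.

For the second, note that $U$ is connected. Indeed, if $U\neq S^n$, its complement is a compact semialgebraic set with contractible components, and Alexander duality gives $\tilde H_0(U)\cong\tilde H^{n-1}(S^n\setminus U)=0$.

Suppose that $U_i=U\cap\{\ell_i>0\}$ for affine functions $\ell_1,\ell_2,\ell_3$. Each $\ell_i$ takes both signs on $U$. Their zero hyperplanes $P_i$ are distinct, since otherwise two pieces would be equal or complementary in $U$. As $U$ is connected, $U\cap P_1$ is a non-empty open subset of the round $(n-1)$-sphere $S^n\cap P_1$. Because $n-1\geq1$, the hyperplanes $P_2$ and $P_3$ meet this sphere in nowhere dense sets. So there is a point $p\in U\cap P_1$ outside $P_2\cup P_3$.

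On a small neighbourhood of $p$ in $U$ the signs of $\ell_2$ and $\ell_3$ are constant, while $\ell_1$ takes each sign on a set of positive volume. But exactly one $\ell_i$ is positive at almost every point of $U$, a contradiction.
\end{proof}

Consequently
\[
\phi=\frac{(\phi_1,\phi_2,\phi_3)}{\phi_1+\phi_2+\phi_3}\colon\Cleav_{S^n}(-;3)\to\partial\Delta^2
\]
is a continuous map to the boundary of the standard triangle.

\begin{lemma}\label{loop}
There is a loop $\gamma$ in $\Cleav_{S^n}(S^n;3)$ such that $\phi\circ\gamma$ has degree $\pm1$.
\end{lemma}
\begin{proof}
Timber that is an intersection of at most two caps is good. Stereographic projection from one of its points turns its complement into a union of at most two closed balls in $\RR^n$, and the components of such a union are star-shaped. So any two successive hyperplane cuts of $S^n$ define an element of $\Cleav_{S^n}(S^n;3)$.

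Let $X_i$ be the set of cleavages of $S^n$ made by first cutting off $U_i$ and then dividing the rest. Such a cleavage is given by a cap $U_i$ with parameters in $S^n\times(-1,1)$, a unit vector $v$, and a number strictly between the extreme values of $\langle v,-\rangle$ on $S^n\setminus U_i$. These data form a bundle of open intervals over a path-connected base, so $X_i$ is path-connected. The map $\phi$ sends $X_i$ into the edge opposite the $i$th vertex.

Let $\pi_j$ be a cleavage of $S^n$ by two parallel hyperplanes, with $U_j$ in the middle. Either hyperplane may be used first, so $\pi_j\in X_i$ for both $i\neq j$. Thus $\phi(\pi_j)$ is the $j$th vertex. Let $\gamma$ run from $\pi_1$ to $\pi_2$ in $X_3$, on to $\pi_3$ in $X_1$, and back to $\pi_1$ in $X_2$. Under $\phi$ each of these paths joins two vertices within the edge between them. Hence $\phi\circ\gamma$ goes once around the triangle.
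\end{proof}

\begin{proof}[Proof of Theorem A]
By \ref{loop}, the class of $\gamma$ has infinite order. Its incoming colour is constant, so for $\cO=\Cleav_{S^n}$ it is a non-zero element of
\[
\ker\bigl((\ev_{\inc})_*\colon H_1(\cO(-;3);\ZZ)\to H_1(\Ob(\cO);\ZZ)\bigr).
\]
This kernel is invariant under weak equivalences of operads. The space $\Conf_3$ is the complement of finitely many linear subspaces of codimension $n+1\geq3$, so it is simply connected. The kernel therefore vanishes for $\cO=\cE\times X$, where $\cE$ is weakly equivalent to $\Disk_{n+1}$ and $X$ is any space. Thus $\Cleav_{S^n}$ is not a coloured $E_{n+1}$-operad.

In arity three, the semidirect product is $\Cleav_{S^n}(-;3)\times\SO(n+1)^3$, which has non-zero $H_1(-;\QQ)$. The corresponding space $\Disk_{n+1}(3)\times\SO(n+1)^3$ of framed little disks is connected with finite fundamental group.
\end{proof}

\begin{remark}
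Some step of \cite[Section 5]{Bar} must therefore fail. One visible gap is in \cite[5.19]{Bar}. The argument there is that the cells cover the space of operations, whereas the detection principle needs that space to be their colimit.
\end{remark}

\section{Power Cleavages Form $E_{n+1}$-operads}

We return to arbitrary $n\geq1$. For $U\in\Timber$, let $\mu_U$ be the uniform probability measure on $U$, and let $c(U)=\int p\,d\mu_U(p)\in\RR^{n+1}$ be its centroid. An affine function that is positive on $U$ is positive at $c(U)$. By \ref{separated}, the centroids of the pieces therefore define a continuous map
\[
c\colon\Pow_{S^n}(-;k)\to\Conf_k .
\]

\subsection{The Centroid Map}

In the proofs of this subsection we give $\Timber$ the metric $d$, so that $\Pow_{S^n}(-;k)$ is a metric space. The maps and homotopies that we construct leave the incoming colour unchanged. They thus remain continuous for the finer topology of \ref{topology}.

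Let $A$ be the vector space of $k$-tuples of affine functions on $\RR^{n+1}$, and let $\Delta$ be the open simplex of positive $k$-tuples with sum $1$. The first lemma is the standard result on power diagrams with prescribed volumes \cite{AHA,KHA}. We include a proof for our measures.

\begin{lemma}\label{masses}
For $(U,x,\alpha)\in\Timber\times\Conf_k\times\Delta$ there is exactly one partition $\Phi(U,x,\alpha)$ of $U$ that is cut by functions of the form $f_i=\langle x_i,-\rangle+w_i$ and has $\mu_U(U_i(f))=\alpha_i$ for all $i$. The map $\Phi$ is continuous.
\end{lemma}
\begin{proof}
The function
\[
F(w)=\int\max_i\bigl(\langle x_i,p\rangle+w_i\bigr)\,d\mu_U(p)-\sum_i\alpha_iw_i
\]
is unchanged when a common constant is added to the $w_i$. Normalise by $\max_iw_i=0$ and put $R=\max_i\|x_i\|$. Then $F(w)\geq-R+\sum_i\alpha_i|w_i|$, so $F$ attains a minimum. Ties occur only on a null set, so $\partial F/\partial w_i=\mu_U(U_i(f))-\alpha_i$. A minimum therefore gives the required partition.

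For any partition $(V_i)$ of $U$ with $\mu_U(V_i)=\alpha_i$ we have
\[
\sum_i\int_{V_i}\langle x_i,p\rangle\,d\mu_U+\sum_i\alpha_iw_i=\sum_i\int_{V_i}f_i\,d\mu_U\leq\int\max_if_i\,d\mu_U ,
\]
with equality exactly when $V_i=U_i(f)$ for all $i$. So our partition is the unique maximiser of the first sum among such partitions. That sum does not involve $w$, which proves uniqueness.

Since all pieces are non-empty, the normalised weights lie in $[-2R,0]$. Given a convergent sequence of triples $(U,x,\alpha)$, every subsequence thus has a further subsequence along which the weights converge. By dominated convergence the pieces then converge to those cut by the limiting functions. These have the limiting volumes, and uniqueness gives continuity.
\end{proof}

For $\pi=(U;U_1,\dots,U_k)\in\Pow_{S^n}(-;k)$ and any $f\in A$, let
\[
e(\pi,f)=\sum_i|U_i\setminus U_i(f)|
\]
be the volume of the set of points that $f$ fails to assign to their own piece. For fixed $f$ it is continuous in $\pi$.

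\begin{lemma}\label{error}
\textup{(a)} For every $\pi$ we have $\inf_{f\in A}e(\pi,f)=0$.

\textup{(b)} If $f$ is a convex combination of $f^1,\dots,f^N$, then $e(\pi,f)\leq\sum_be(\pi,f^b)$.
\end{lemma}
\begin{proof}
For (a) we use induction on the number of cuts, the case of no cuts being trivial. Let $\pi$ arise from $\pi'$ by cutting the $j$th piece with $(h_1,\dots,h_r)$. Given a tuple $f'$ for $\pi'$, form $f^\varepsilon$ by replacing $f'_j$ with the $r$ functions $f'_j+\varepsilon h_1,\dots,f'_j+\varepsilon h_r$. Almost every point that $f'$ assigns correctly is assigned correctly by $f^\varepsilon$ for all small $\varepsilon>0$. By dominated convergence, $\limsup_{\varepsilon\to0}e(\pi,f^\varepsilon)\leq e(\pi',f')$.

For (b), strict inequalities survive convex combinations, so $U_i(f)\supseteq\bigcap_bU_i(f^b)$.
\end{proof}

These two properties let us deform all iterated cuts into single cuts at once.

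\begin{lemma}\label{onecut}
There is a continuous map $g\colon\Pow_{S^n}(-;k)\times(0,1]\to A$ such that $g(\pi,t)$ cuts the incoming colour of $\pi$, and such that the resulting partition $H(\pi,t)$ extends continuously to $t=0$ by $H(\pi,0)=\pi$.
\end{lemma}
\begin{proof}
Put $N=\dim A+1$ and $\delta(\pi)=\min_i|U_i|$. By \ref{error}(a), the open sets
\[
W_f=\{(\pi,t)\mid e(\pi,f)<t\,\delta(\pi)/N\},\qquad f\in A,
\]
cover the metric space $\Pow_{S^n}(-;k)\times(0,1]$. Choose a subordinate locally finite partition of unity $(\lambda_f)$, and let $g(\pi,t)=\sum_f\lambda_f(\pi,t)f$.

By Carath\'eodory's theorem, $g(\pi,t)$ is a convex combination of at most $N$ tuples $f$ with $(\pi,t)\in W_f$. So \ref{error}(b) gives
\[
e\bigl(\pi,g(\pi,t)\bigr)<t\,\delta(\pi).
\]
The right side is at most $|U_i|$ for each $i$. Hence every $U_i(g(\pi,t))$ has positive volume, and $g(\pi,t)$ cuts $U$. As $\pi$ and $H(\pi,t)$ both partition $U$,
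\[
\sum_id\bigl(U_i,U_i(g(\pi,t))\bigr)=2\,e\bigl(\pi,g(\pi,t)\bigr)<2t .
\]
This gives continuity at $t=0$.
\end{proof}

\begin{proposition}\label{centroid}
The map $\kappa=(\ev_{\inc},c)\colon\Pow_{S^n}(-;k)\to\Timber\times\Conf_k$ is a fibre homotopy equivalence over $\Timber$.
\end{proposition}
\begin{proof}
Let $\beta$ be the barycentre of $\Delta$ and put $\sigma(U,x)=\Phi(U,x,\beta)$. Let $c_1,\dots,c_k$ be the centroids of the pieces of $\sigma(U,x)$. For $i\neq j$, the function $f_i-f_j$ is positive at $c_i$ and negative at $c_j$, so
\[
\langle x_i-x_j,\;c_i-c_j\rangle>0 .
\]
The straight line from $(c_1,\dots,c_k)$ to $x$ therefore stays in $\Conf_k$, and $\kappa\sigma\simeq\id$.

With $g$ and $H$ as in \ref{onecut}, let $x(\pi)\in\Conf_k$ be the tuple of gradients of $g(\pi,1)$, and let $\alpha(\pi)\in\Delta$ be the tuple of relative volumes of the pieces of $H(\pi,1)$. By uniqueness in \ref{masses},
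\[
H(\pi,1)=\Phi(U,x(\pi),\alpha(\pi)).
\]
Following $H$ and then moving $\alpha(\pi)$ linearly to $\beta$ shows that $\id\simeq\sigma\kappa'$, where $\kappa'(\pi)=(U,x(\pi))$. Thus $\kappa\simeq\kappa\sigma\kappa'\simeq\kappa'$, and so $\sigma\kappa\simeq\id$. All these homotopies fix $U$.
\end{proof}

\subsection{Comparison with the Little Disks}

\begin{construction}\label{zigzag}
Let $\Meas$ be the following operad. Its colours are the compactly supported probability measures on $\RR^{n+1}$, with the metric
\[
\sup\Bigl\{\Bigl|\int h\,d\mu-\int h\,d\nu\Bigr|\;\Big|\;h\text{ is $1$-Lipschitz}\Bigr\}.
\]
Convex combinations, rotations, the centroid $c(\mu)$ and the point mass $\delta_x$ are all continuous for this metric. An operation is a tuple $(\mu;\mu_1,\dots,\mu_k)$ such that
\begin{itemize}
\item each $\mu_i$ is absolutely continuous with respect to $\mu$;
\item for $i\neq j$, some affine function is positive $\mu_i$-almost everywhere and negative $\mu_j$-almost everywhere.
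\end{itemize}
Operations are topologised as a subspace of $\Ob(\Meas)^{k+1}$. Composition is by substitution, which preserves both conditions.

Let $\Ball$ be the operad whose colours are the open round balls in $\RR^{n+1}$, and whose operations are the tuples $(B;B_1,\dots,B_k)$ of disjoint balls $B_i\subseteq B$. Passing to uniform measures maps both $\Pow_{S^n}$ and $\Ball$ to $\Meas$. Translating and rescaling $B$ to the unit ball maps $\Ball$ to $\Disk_{n+1}$. We obtain morphisms of operads
\begin{equation}\label{chain}
\Pow_{S^n}\longrightarrow\Meas\longleftarrow\Ball\longrightarrow\Disk_{n+1}.
\end{equation}
\end{construction}

\begin{lemma}\label{dirac}
The centroids of the outgoing colours define a homotopy equivalence $c\colon\Meas(-;k)\to\Conf_k$.
\end{lemma}
\begin{proof}
An affine function that is positive $\mu_i$-almost everywhere is positive at $c(\mu_i)$. So both conditions of \ref{zigzag} persist if we move each $\mu_i$ linearly to $\delta_{c(\mu_i)}$, and at the same time move $\mu$ linearly to the average of these $k$ point masses. This is a deformation retraction onto a copy of $\Conf_k$.
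\end{proof}

\begin{theorem}\label{entheorem}
The morphisms in \eqref{chain} are weak equivalences. Hence $\Pow_{S^n}$ is a coloured $E_{n+1}$-operad, and $\Cleav_{S^1}$ is a coloured $E_2$-operad.
\end{theorem}
\begin{proof}
The colours of $\Meas$ form a convex set, those of $\Ball$ form $\RR^{n+1}\times(0,\infty)$, and $\Timber$ is weakly contractible by \ref{contractible}. So all three morphisms are weak equivalences on colours.

We have $\Ball(-;k)\cong\Ob(\Ball)\times\Disk_{n+1}(k)$. This settles the last morphism, and it shows that the centres give a homotopy equivalence $\Ball(-;k)\to\Conf_k$. The centroid maps from $\Pow_{S^n}(-;k)$ and $\Meas(-;k)$ to $\Conf_k$ are weak equivalences by \ref{centroid}, \ref{contractible} and \ref{dirac}. The first two morphisms commute with these three maps, so they are weak equivalences as well.

Finally, the projection $\Disk_{n+1}\times\Timber\to\Disk_{n+1}$ is a weak equivalence by \ref{contractible}. The statement about the circle follows from \ref{circle}.
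\end{proof}

\section{Rotating Power Cleavages}

We first check that homology operads are defined all along \eqref{chain}.

\begin{lemma}\label{flexible}
The four operads in \eqref{chain} are flexible.
\end{lemma}
\begin{proof}
For $\Disk_{n+1}$ there is nothing to prove. For $\Pow_{S^n}$, pull the fibre homotopy equivalence of \ref{centroid} back along $\ev_i$. This shows that $(\id\times c)\circ\iota$ is a homotopy equivalence onto $\Pow_{S^n}(-;k)\times\Conf_m$. As $\id\times c$ is a weak equivalence, so is $\iota$. The same argument applies to $\Ball$, with $\Disk_{n+1}(m)$ in place of $\Conf_m$.

For $\Meas$, consider a composable pair $(\mu;\mu_1,\dots,\mu_k)$, $(\mu_i;\nu_1,\dots,\nu_m)$. Put $y_j=c(\nu_j)$, and put $x_l=c(\mu_l)$ for $l\neq i$. Move $\nu_j$ to $\delta_{y_j}$, $\mu_l$ to $\delta_{x_l}$, $\mu_i$ to $\frac1m\sum_j\delta_{y_j}$, and $\mu$ to the average of the new $\mu_1,\dots,\mu_k$, all linearly and at once. An affine function that is positive $\mu_i$-almost everywhere is positive at every $y_j$. So this is a deformation retraction of the space of composable pairs.

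Write $x_i=\frac1m\sum_jy_j$ and $u_j=y_j-x_i$, and let $\Conf_m^0$ be the space of configurations with sum zero. The retract is
\[
E=\{(x,u)\in\Conf_k\times\Conf_m^0\mid x_l-x_i\notin\operatorname{conv}(u_1,\dots,u_m)\text{ for all }l\neq i\}.
\]
Scaling $u$ by a factor in $(0,1]$ preserves $E$. Scaling by the continuous factor
\[
\Bigl(1+\sum_{l\neq i}\sum_j\frac{\|u_j\|}{\|x_l-x_i\|}\Bigr)^{-1}
\]
moves all of $\Conf_k\times\Conf_m^0$ into $E$. So the inclusion of $E$ in this product is a homotopy equivalence. Hence so is the map $E\to\Conf_k\times\Conf_m$, $(x,u)\mapsto(x,x_i+u)$. This is the restriction of $(c\times c)\circ\iota$, and \ref{dirac} finishes the proof.
\end{proof}

\begin{definition}
Let a topological group $G$ act on $\cO$ by operad automorphisms. Following \cite[2.1]{SW} and \cite[6.2]{Bar}, the \emph{semidirect product} $\cO\rtimes G$ has the colours of $\cO$ and the operations $\cO(-;k)\times G^k$, with
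\[
(\omega;\rho)\circ_i(\omega';\eta)=(\omega\circ_i\rho_i\omega';\,\rho_1,\dots,\rho_{i-1},\rho_i\eta_1,\dots,\rho_i\eta_m,\rho_{i+1},\dots,\rho_k).
\]
The incoming colour of $(\omega;\rho)$ is that of $\omega$, and its $i$th outgoing colour is $\rho_i^{-1}\ev_i\,\omega$. The inverse, which is not printed in \cite{Bar}, is needed for $\omega\circ_i\rho_i\omega'$ to be defined. The \emph{framed little disks operad} is $\Disk_{n+1}\rtimes\SO(n+1)$.
\end{definition}

\begin{theorem}\label{framed}
The operads $\Pow_{S^n}\rtimes\SO(n+1)$ and $\Disk_{n+1}\rtimes\SO(n+1)$ are weakly equivalent. For any commutative coefficient ring there are isomorphisms of operads
\begin{align*}
H_*(\Pow_{S^n})&\cong H_*(\Disk_{n+1}),\\
H_*(\Pow_{S^n}\rtimes\SO(n+1))&\cong H_*(\Disk_{n+1}\rtimes\SO(n+1)).
\end{align*}
\end{theorem}
\begin{proof}
The group $G=\SO(n+1)$ acts by rotation on the four operads in \eqref{chain}, and the morphisms are equivariant. Forming semidirect products multiplies each map in arity $k$ by the identity of $G^k$. By \ref{entheorem} we obtain a zig-zag of weak equivalences.

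Let $\cO$ be any of the four operads. The homeomorphism $(\omega,\rho,\omega',\eta)\mapsto(\omega,\rho_i\omega',\rho,\eta)$ identifies the inclusion $\iota$ for $\cO\rtimes G$ with the product of the inclusion $\iota$ for $\cO$ and the identity of $G^{k+m}$. So the semidirect products are flexible by \ref{flexible}. By \ref{flexibledef}, both zig-zags induce isomorphisms in homology that respect the compositions. They also respect units and symmetric group actions.
\end{proof}

Together, \ref{circle}, \ref{entheorem} and \ref{framed} prove Theorem B. For $n\geq2$ we do not know whether the full suboperad of $\Pow_{S^n}$ on the good timber is a coloured $E_{n+1}$-operad. The power diagrams of \ref{masses} need not have good pieces, so our proof does not restrict to it.

\end{document}
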